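\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Bil}{\operatorname{Bil}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[2-local derivations into Banach bimodules]{On 2-local and weak-2-local derivations from C$^*$-algebras into Banach bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{derivation; Banach bimodule; 2-local derivation; weak-2-local derivation; weak$^*$-2-local derivation; scattered space}

\subjclass[2020]{46L57, 47B47, 46L05, 46H25}

\begin{abstract} We prove that every 2-local derivation from a C$^*$-algebra $A$ into a Banach $A$-bimodule is a derivation. The same statement for weak-2-local derivations holds if and only if the character space of $A$ is scattered, and it holds for every $A$ if the mapping is continuous or additive. We also determine the C$^*$-subalgebras of $B(H)$ for which all weak-2-local derivations into $B(H)$ are derivations, and show that every weak$^*$-2-local derivation on a von Neumann algebra is a derivation.
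\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a C$^*$-algebra and let $X$ be a Banach $A$-bimodule. A \emph{derivation} from $A$ into $X$ is a complex linear map $D$ with $D(ab)=D(a)b+aD(b)$. A mapping $\Delta:A\to X$, of which neither linearity nor continuity is assumed, is a \emph{2-local derivation} if it agrees with some derivation on each pair of points of $A$. It is a \emph{weak-2-local derivation} if, given $a,b\in A$ and $\phi\in X^*$, one can find a derivation $D:A\to X$ such that
$$\phi\Delta(a)=\phi D(a)\quad\hbox{and}\quad \phi\Delta(b)=\phi D(b).$$
When $X$ is a von Neumann algebra on which $A$ acts through a $^*$-homomorphism, and this is required only for normal $\phi$, we speak of a \emph{weak$^*$-2-local derivation}.\smallskip

The model for these notions is Kadison's concept of a \emph{local derivation} \cite{Kad}, a linear map which agrees at each point with some derivation. For such maps Johnson obtained a definitive result.

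\begin{theorem}\label{t Johnson}{\rm\cite{John}} Every local derivation from a C$^*$-algebra $A$ into a Banach $A$-bimodule is a derivation.$\hfill\Box$
\end{theorem}

The nonlinear theory has mostly dealt with $X=A$. \v{S}emrl \cite{Semrl} showed that 2-local derivations on $B(H)$ are derivations when $H$ is separable and infinite dimensional, and Ayupov and Kudaybergenov \cite{AK} reached all von Neumann algebras. Weak-2-local derivations were shown to be derivations on finite dimensional C$^*$-algebras by Niazi and Peralta \cite{NP}. Cabello and Peralta \cite{CP} proved this on $B(H)$, on $K(H)$, on atomic von Neumann algebras and on compact C$^*$-algebras, and asked about general C$^*$-algebras. Tian and Xu have recently answered their question.

\begin{theorem}\label{t TX}{\rm\cite[Theorem 3.3]{TX}} Every weak-2-local derivation from a C$^*$-algebra into itself is a derivation.$\hfill\Box$
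\end{theorem}

The 2-local case of Theorem \ref{t TX} was also obtained by Huang, Li and Li \cite{HLL}. Both proofs use pure states of the algebra to detect the failure of additivity. This device is not available in a general bimodule, nor when only normal functionals may be tested. For weak$^*$-2-local derivations, Yang and Hou settled the case of semifinite von Neumann algebras (see the account in \cite[\S 1]{TX}). The closest results we know for general bimodules concern 2-local derivations from $M_n(A)$ into $M_n(X)$ with $n\geq 3$ \cite{HLAH,AKA}. Theorems \ref{t Johnson} and \ref{t TX} thus suggest the following question.

\begin{problem}\label{problem} Is every 2-local derivation, or even every weak-2-local derivation, from a C$^*$-algebra $A$ into a Banach $A$-bimodule a derivation?
\end{problem}

We solve both parts of this problem. For 2-local derivations the answer is always affirmative (Theorem \ref{t main}). For weak-2-local derivations it is affirmative precisely when the character space of $A$ is \emph{scattered}, that is, when each of its nonempty subsets has an isolated point (Theorem \ref{t scattered}). This covers every C$^*$-algebra without characters, so the theorems of \cite{CP} on $B(H)$ and $K(H)$ hold with values in any Banach bimodule. In contrast, there is a nonlinear weak-2-local derivation from $C[0,1]$ into $B(L^2[0,1])$. No counterexample can be continuous or additive (Theorem \ref{t main}). For $A\subseteq B(H)$ and $X=B(H)$, counterexamples exist exactly when $A''$ has a nonzero abelian direct summand which is \emph{diffuse}, i.e., has no minimal projections (Theorem \ref{t BH}). Finally, Theorem \ref{t vN} shows that weak$^*$-2-local derivations on arbitrary von Neumann algebras are derivations. It also contains Theorem \ref{t TX}.\smallskip

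Section 2 holds the technical work, which uses neither Theorem \ref{t Johnson} nor Theorem \ref{t TX}. Its main point is that, after multiplication on both sides by elements built from square-zero elements of $A$, a weak-2-local derivation has vanishing fourth differences. Homogeneity then makes it additive. What remains comes from the characters of $A$ and is analysed in the bidual. The main theorems and the counterexample are in Section 3.

\section{The defects of a weak-2-local derivation}

Throughout this section $B$ is a unital C$^*$-algebra, $\Omega$ is its (possibly empty) compact space of characters, and $J$ is the intersection of their kernels. Thus $B/J=C(\Omega)$, and we write $\widehat a$ for the image of $a\in B$ in $C(\Omega)$. We use freely Ringrose's theorem that derivations from a C$^*$-algebra into a Banach bimodule are continuous \cite{Ring}.\smallskip

The \emph{defects} at $(a,b)$ of a mapping $\Delta$ from $B$ into a $B$-bimodule are the two elements
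$$\Delta(a+b)-\Delta(a)-\Delta(b),\qquad \Delta(ab)-\Delta(a)b-a\Delta(b).$$
A homogeneous mapping is a derivation if and only if all its defects vanish.\smallskip

Let $\mathcal C$ be the set of real continuous functions on $[0,\infty)$ with compact support in $(0,\infty)$. Suppose $w\in B$ satisfies $w^2=0$, and let $w=s|w|$ be its polar decomposition in $B^{**}$. For $f\in\mathcal C$ put
$$f_{11}=f(|w|),\quad f_{21}=sf(|w|),\quad f_{12}=f(|w|)s^*,\quad f_{22}=sf(|w|)s^*.$$
These elements lie in $B$, because $f$ vanishes near $0$. Since $s^2=0$, we have
\begin{equation}\label{eq units} f_{ij}\,g_{kl}=\delta_{jk}\,(fg)_{il}\qquad(f,g\in\mathcal C).\end{equation}
The elements $f_{11}$, for all choices of $w$ and $f$, will be called \emph{basic}. We denote by $I$ the left ideal which they generate algebraically. Note that for each $f\in\mathcal C$ there is $g\in\mathcal C$ with $fg=f$.

\begin{lemma}\label{l ideal} $I$ is also the right ideal generated by the basic elements. Moreover, $I^2=I$ and $\overline I=J$.
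\end{lemma}

\begin{proof} The set of basic elements is invariant under unitary conjugation, and the unitaries span $B$. This gives the first assertion. The identity $f_{11}=f_{11}g_{11}$, valid when $fg=f$, gives the second.\smallskip

Characters vanish on square-zero elements, so $I\subseteq J$. Conversely, let $\pi$ be an irreducible representation vanishing on $I$. Then $\pi(w)=0$ whenever $w^2=0$, since $|w|$ is a limit of basic elements. If $h=h^*\in B$ and $\alpha,\beta$ are continuous functions with $\alpha\beta=0$, the elements of $\alpha(h)B\beta(h)$ have square zero. By irreducibility, $\alpha(\pi(h))=0$ or $\beta(\pi(h))=0$. Hence $\pi(h)$ is a scalar, and $\pi$ is a character. It follows that $\overline I=J$.
\end{proof}

We first solve a one-sided problem. No additivity is assumed in the next lemma. Its version for right modules follows by passing to the opposite algebra.

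\begin{lemma}\label{l one-sided} Let $Y$ be a unital left $B$-module. Let $S:B\to Y$ be a mapping such that $S(0)=0$, and $uS(a)=uS(b)$ whenever $u,a,b\in B$ and $ua=ub$. Then $uS(a)=uaS(1)$ for all $u\in I$ and $a\in B$.
\end{lemma}

\begin{proof} Subtracting $a\mapsto aS(1)$, we may assume that $S(1)=0$. Fix a basic element $f_{11}$ and choose $g,h\in\mathcal C$ with $fg=f$ and $gh=g$. We must show that $f_{11}S(a)=0$ for all $a$.\smallskip

Given $a,b\in B$, put $c=g_{11}a+g_{21}b$. By \eqref{eq units},
$$f_{11}c=f_{11}a,\qquad f_{12}c=f_{12}g_{21}b,\qquad (f_{11}+f_{12})c=(f_{11}+f_{12})g_{11}(a+b).$$
The mapping $P(x)=(f_{11}+f_{12})S(g_{11}x)$ therefore satisfies
$$P(a+b)=f_{11}S(a)+f_{12}S(g_{21}b).$$
Taking $b=0$, and then $a=0$, we find that
\begin{equation}\label{eq P} P(a)=f_{11}S(a)=f_{12}S(g_{21}a)\qquad(a\in B),\end{equation}
and consequently that $P$ is additive.\smallskip

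Next we claim that $uS(x)=0$ whenever $u,x,e\in B$ satisfy $ue=0$ and $xe=x$. Indeed, with $c=e+(1-e)x$ we have $uc=ux$ and $(ux)c=ux$. Thus $uxS(c)=uxS(1)=0$ and $(u-ux)S(c)=(u-ux)S(0)=0$. Adding these, we get $uS(x)=uS(c)=0$.\smallskip

Apply the claim to the triples
$$(u,x,e)=\big(f_{11},\,a(1-h_{11}),\,1-g_{11}\big)\quad\hbox{and}\quad\big(f_{12},\,g_{21}ah_{11},\,1-g_{22}\big).$$
By \eqref{eq P} we obtain $P(a(1-h_{11}))=0=P(ah_{11})$. Hence $P(a)=0$.
\end{proof}

Let $Y$ be a unital $B$-bimodule. We consider mappings $\Delta:B\to Y$ which satisfy, for all $a,b,u,v\in B$ and $\lambda,\mu\in\mathbb C$,
\begin{gather}
\label{eq H}\Delta(\lambda a+\mu 1)=\lambda\Delta(a),\\
\label{eq Z} u(a-b)=0=(a-b)v\ \Longrightarrow\ u\Delta(a)v=u\Delta(b)v.
\end{gather}
Conditions like \eqref{eq Z} appear in \cite[Lemma 3.2]{NP} and \cite[Lemma 3.1]{TX}. We combine \eqref{eq Z} with Fr\'echet's classical description of polynomials by finite differences.

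\begin{lemma}\label{l additive} If $\Delta:B\to Y$ satisfies \eqref{eq H} and \eqref{eq Z}, then $a\mapsto u\Delta(a)v$ is additive for all $u,v\in I$.
\end{lemma}

\begin{proof} By Lemma \ref{l ideal} we may suppose that $u=f_{11}$ and $v=f'_{11}$ are basic. Here primed symbols refer to a second square-zero element. Choose $g,g'\in\mathcal C$ with $fg=f$ and $f'g'=f'$. For each integer $k\geq0$ set
$$u_k=f_{11}+kf_{12},\qquad v_k=f'_{11}+k^2f'_{21},\qquad F_k(a)=u_k\Delta(a)v_k,$$
and consider the subspace $N_k=\{x\in B: u_kx=0=xv_k\}$. By \eqref{eq Z}, $F_k$ is invariant under translation by elements of $N_k$. We claim that, for every set $T$ of four positive integers,
\begin{equation}\label{eq four} F_0\in\operatorname{span}\{F_k:k\in T\}\qquad\hbox{and}\qquad B=\sum_{k\in T}N_k.\end{equation}
The first assertion follows by Lagrange interpolation, since $F_k$ is a polynomial in $k$ of degree at most three. For the second, put
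\begin{align*}
l_1(k)&=g_{21}-kg_{11},& l_2(k)&=(1-g_{11})-kg_{12},\\
r_1(k)&=g'_{12}-k^2g'_{11},& r_2(k)&=(1-g'_{11})-k^2g'_{21}.
\end{align*}
By \eqref{eq units}, $u_kl_i(k)=0=r_j(k)v_k$. So for $x\in B$ the element $l_i(k)\,x\,r_j(k)$ lies in $N_k$. It is a polynomial in $k$ of degree at most three, and by interpolation all its coefficients lie in $\sum_{k\in T}N_k$. As $i$ and $j$ vary, these coefficients include, up to sign,
$$g_{11}xg'_{11},\quad g_{11}x(1-g'_{11}),\quad(1-g_{11})xg'_{11},\quad(1-g_{11})x(1-g'_{11}).$$
Their sum is $x$, which proves \eqref{eq four}.\smallskip

On mappings $F:B\to Y$ define the commuting operators $(\tau_xF)(a)=F(a+x)$ and $\partial_x=\tau_x-\mathrm{id}$. They satisfy
\begin{equation}\label{eq diff}\partial_{x+y}=\partial_x+\tau_x\partial_y.\end{equation}
Let $x_1,\dots,x_4\in B$, and decompose $x_j$ along $N_{4j-3}+\dots+N_{4j}$. By \eqref{eq diff}, $\partial_{x_1}\cdots\partial_{x_4}$ is a sum of operators $\tau_y\partial_{y_1}\cdots\partial_{y_4}$, where $y_j\in N_{k_j}$ and $k_1,\dots,k_4$ are distinct. Such an operator annihilates each of $F_{k_1},\dots,F_{k_4}$, and hence $F_0$. So all fourth differences of $F_0$ vanish.\smallskip

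Suppose that $n\geq2$ and that all differences of $F_0$ of order $n+1$ vanish. Then $\partial_{x_1}\cdots\partial_{x_n}F_0$ is a constant $\Lambda(x_1,\dots,x_n)$, which is additive in each variable by \eqref{eq diff}. Doubling all the variables therefore multiplies $\Lambda$ by $2^n$. On the other hand, evaluating the difference at $0$ and using $F_0(2a)=2F_0(a)$, we see that it multiplies $\Lambda$ by $2$. Thus $\Lambda=0$. Applying this with $n=3$ and then with $n=2$ gives $(\partial_a\partial_bF_0)(0)=0$, that is, $F_0(a+b)=F_0(a)+F_0(b)$.
\end{proof}

To reach the Leibniz rule we treat one side at a time, as is customary for linear maps acting on zero products (cf. \cite{Bre}).

\begin{theorem}\label{t algebraic} If $\Delta:B\to Y$ satisfies \eqref{eq H} and \eqref{eq Z}, then $udv=0$ for every defect $d$ of $\Delta$ and all $u,v\in I$.
\end{theorem}

\begin{proof} The set $Y_0=\{y\in Y: IyI=0\}$ is a sub-bimodule. By Lemma \ref{l additive} it contains the additive defects, so the induced mapping $T:B\to Y/Y_0$ is linear. Also $T(1)=0$, and $T$ satisfies \eqref{eq Z}.\smallskip

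If $b,v\in B$ and $bv=0$, then Lemma \ref{l one-sided} applies to $a\mapsto T(ab)v$. It gives $uT(ab)v=uaT(b)v$ for $u\in I$ and $a\in B$. Fix such $u$ and $a$. We have shown that the linear map $S(b)=uT(ab)-uaT(b)$ satisfies $S(b)v=0$ whenever $bv=0$. By the right-hand version of Lemma \ref{l one-sided},
$$S(b)v=S(1)bv=uT(a)bv\qquad(b\in B,\ v\in I).$$
So $d=\Delta(ab)-\Delta(a)b-a\Delta(b)$ satisfies $I\,d\,I\subseteq Y_0$. Since $I^2=I$, we conclude that $d\in Y_0$.
\end{proof}

\begin{remark}{\rm Every derivation satisfies $uD(x)v=D(ux)v-D(u)xv$, so 2-local derivations satisfy \eqref{eq H} and \eqref{eq Z}. If $B$ has no characters, then $I$ is a dense ideal of a unital Banach algebra, and so $I=B$. In this case Theorem \ref{t algebraic} already shows that 2-local derivations into any unital $B$-bimodule, normed or not, are derivations.}
\end{remark}

\subsection{Mappings with values in bilinear forms}

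As in Johnson's work \cite{John}, it is convenient to pass to a universal module. Put $M=B^{**}$, and let $\Bil(B)$ be the Banach space of bounded bilinear forms on $B\times B$. Every bounded operator from $B$ to $B^*$ is weakly compact \cite{Ake}. As a consequence, each $\omega\in\Bil(B)$ has a unique separately weak$^*$-continuous extension to $M\times M$, and this extension has the same norm (see \cite[\S 2]{JKR}). We identify $\omega$ with its extension. Then $\Bil(B)$ is a unital Banach $M$-bimodule under
$$(u\omega v)(m,n)=\omega(mu,vn).$$
We call $\Delta:B\to\Bil(B)$ \emph{admissible} if it satisfies \eqref{eq H}, and satisfies \eqref{eq Z} for all $a,b\in B$ and all $u,v\in M$.\smallskip

If $X$ is a unital Banach $B$-bimodule and $\phi\in X^*$, the formula
$$\theta_\phi(x)(m,n)=\phi(mxn)\qquad(m,n\in B)$$
defines a bounded $B$-bimodule map $\theta_\phi:X\to\Bil(B)$, with $\theta_\phi(x)(1,1)=\phi(x)$. Suppose in particular that $X$ is a von Neumann algebra on which $B$ acts through a unital $^*$-homomorphism $\pi$, with normal extension $\widetilde\pi:M\to X$. For normal $\phi$, uniqueness of the extension gives
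\begin{equation}\label{eq normal}\theta_\phi(x)(m,n)=\phi\big(\widetilde\pi(m)\,x\,\widetilde\pi(n)\big)\qquad(m,n\in M).\end{equation}

\begin{lemma}\label{l transfer} If $\Delta:B\to X$ is a weak-2-local derivation and $\phi\in X^*$, then $\theta_\phi\Delta$ is admissible. The same holds if $\Delta$ is a weak$^*$-2-local derivation and $\phi$ is normal.
\end{lemma}

\begin{proof} Testing $\Delta$ at the pair $a$, $\lambda a+\mu1$ gives \eqref{eq H}. For a derivation $D:B\to X$, let $\omega\in\Bil(B)$ be given by $\omega(m,n)=\phi(D(m)n)$. For $x\in B$, the Leibniz rule yields
\begin{equation}\label{eq inner}\theta_\phi(D(x))(m,n)=\omega(mx,n)-\omega(m,xn)\end{equation}
for $m,n\in B$, and hence for $m,n\in M$.\smallskip

Now let $u(a-b)=0=(a-b)v$ with $u,v\in M$, and fix $m,n\in M$. The functional $\psi(y)=\theta_\phi(y)(mu,vn)$ is bounded on $X$, and in the second case it is normal by \eqref{eq normal}. By \eqref{eq inner}, $\psi D(a-b)=0$ for every derivation $D$. Therefore $\psi\Delta(a)=\psi\Delta(b)$, as required.
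\end{proof}

Let $z$ be the central projection of $M$ for which $zM$ is the weak$^*$-closure of $J$, and put $z^\perp=1-z$. Then $z^\perp M=C(\Omega)^{**}$, so every projection below $z^\perp$ is central in $M$. For a Borel set $E\subseteq\Omega$, let $p_E\leq z^\perp$ be the projection given by its characteristic function. Since $I$ is weak$^*$-dense in $zM$, for $\omega\in\Bil(B)$ we have
\begin{equation}\label{eq density} I\omega=0\ \Longrightarrow\ z\omega=0,\qquad I\omega I=0\ \Longrightarrow\ z\omega z=0.\end{equation}

For central projections $p,q\in M$ we write $p\Delta q$ for the mapping $a\mapsto p\Delta(a)q$. Its defects are the elements $pdq$, where $d$ is a defect of $\Delta$. For a projection $p\leq z^\perp$ we consider the closed ideal $J_p=\{a\in B:ap=0\}$ and the C$^*$-subalgebra $B_p=J_p+\mathbb C1$.

\begin{proposition}\label{p corners} Let $\Delta:B\to\Bil(B)$ be admissible, and let $p,q\leq z^\perp$ be nonzero projections. Then:
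\begin{enumerate}[$(a)$]
\item $z\Delta z$ is a derivation;
\item for each $a\in B$, the mapping $y\mapsto z(\Delta(a+y)-\Delta(a))p$ is a left $B$-module homomorphism on $J_p$;
\item $z\Delta p$ and $p\Delta z$ are derivations on $B_p$;
\item $p\Delta q$ is a derivation on $B_p\cap B_q$.
\end{enumerate}
\end{proposition}

\begin{proof} $(a)$ Combine Theorem \ref{t algebraic} with \eqref{eq density}.\smallskip

$(b)$ Call this mapping $R$. For $y\in J_p$, condition \eqref{eq Z} with $v=p$ shows that Lemma \ref{l one-sided} applies to $x\mapsto(\Delta(a+xy)-\Delta(a))p$. By \eqref{eq density}, $R(xy)=xR(y)$ for all $x\in B$. Given $y_1,y_2\in J_p$, put $y=(y_1^*y_1+y_2^*y_2)^{1/4}\in J_p$. By \cite[Proposition 1.4.5]{Ped} there are $x_i\in B$ with $y_i=x_iy$. Hence $R(y_1+y_2)=(x_1+x_2)R(y)=R(y_1)+R(y_2)$.\smallskip

$(c)$ Put $\delta=z\Delta p$. By $(b)$ with $a=0$, $\delta$ is linear on $J_p$ and $\delta(xy)=x\delta(y)$ for $x,y\in J_p$. Since $\delta(x)y=0$, it is a derivation on $J_p$, and by \eqref{eq H} also on $B_p$. The case of $p\Delta z$ is symmetric.\smallskip

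$(d)$ On $B_p\cap B_q$ there are characters $\chi_p,\chi_q$ with $ap=\chi_p(a)p$ and $aq=\chi_q(a)q$. Put $\rho=\chi_p-\chi_q$. If $\rho(a)=\rho(b)$, then \eqref{eq Z}, applied to $a$ and $b+\chi_p(a-b)1$, gives $p\Delta(a)q=p\Delta(b)q$. So $p\Delta q$ vanishes on $B_p\cap B_q$ if $\rho=0$. Otherwise choose $a_0$ with $\rho(a_0)=1$ and put $\omega=p\Delta(a_0)q$. By homogeneity, $p\Delta(a)q=\rho(a)\omega=a\omega-\omega a$.
\end{proof}

The minimal projections of $C(\Omega)^{**}$ are the $p_{\{t\}}$, $t\in\Omega$. So if we set
$$z_1=z+\sum_{t\in\Omega}p_{\{t\}},$$
then $(1-z_1)M$ is abelian and diffuse.

\begin{theorem}\label{t z1} If $\Delta:B\to\Bil(B)$ is admissible, then $z_1\Delta z_1$ is a derivation.
\end{theorem}

\begin{proof} Let $d$ be a defect of $\Delta$. We have $B_{p_{\{t\}}}=B$ for every $t$. Proposition \ref{p corners} thus gives $pdq=0$ whenever each of $p$, $q$ is $z$ or some $p_{\{t\}}$. Sum over $p$ and then over $q$, using the separate weak$^*$-continuity of $d$.
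\end{proof}

\subsection{The diffuse abelian part}

We now give three conditions under which $z_1$ can be replaced by $1$.

\begin{proposition}\label{p 2-local} An admissible 2-local derivation $\Delta:B\to\Bil(B)$ is a derivation.
\end{proposition}

\begin{proof} By Proposition \ref{p corners}$(a)$ and symmetry, it suffices to treat $z\Delta z^\perp$ and $z^\perp\Delta z^\perp$, assuming $z\neq1$. Both are 2-local derivations, because $z$ is central.\smallskip

Put $\delta=z\Delta z^\perp$, so that $\delta(B)J=0$. Testing $\delta$ at the pair $u,x\in B$ shows that
\begin{equation}\label{eq zero} ux=0\ \Longrightarrow\ u\delta(x)=-\delta(u)x.\end{equation}
By Proposition \ref{p corners}$(b)$, $R_a(y)=\delta(a+y)-\delta(a)$ is a left module homomorphism on $J$ for each $a\in B$. Its additivity implies that $R_a$ depends only on the class of $a$ modulo $J$. Note that $R_0=\delta|_J$.\smallskip

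Let $u=f_{11}$ be basic, let $e=g_{11}$ with $fg=f$, and put $a_0=(1-e)a$. Then $ua_0=0=u(a_0+e-1)$. By \eqref{eq zero} and \eqref{eq H},
$$u\delta(a_0)=-\delta(u)a,\qquad u\delta(a_0+e)=-\delta(u)(a-1).$$
Hence $R_a(u)=R_{a_0}(ue)=uR_{a_0}(e)=\delta(u)$. It follows that $R_a=\delta$ on $I$, for every $a\in B$. As $ea\in I$, we deduce that
$$u\delta(a)=u\delta(a_0)+uR_{a_0}(ea)=\delta(ua)-\delta(u)a.$$
The first and last expressions are left $B$-linear in $u\in I$, so they agree for all $u\in I$. Therefore $u\delta(\cdot)$ is linear, and
$$u\delta(ab)=\big(\delta(uab)-\delta(ua)b\big)+\big(\delta(ua)-\delta(u)a\big)b=ua\delta(b)+u\delta(a)b.$$
By \eqref{eq density}, $\delta$ is a derivation.\smallskip

Now put $Z=z^\perp\Bil(B)z^\perp$, a unital Banach $C(\Omega)$-bimodule. Every derivation from $B$ into $Z$ vanishes on $J=J^2$. So $z^\perp\Delta z^\perp$ induces a 2-local derivation $\kappa:C(\Omega)\to Z$.\smallskip

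If a derivation $D:C(\Omega)\to Z$ vanishes at $c$, then it vanishes on $C^*(1,c)$. To see this we follow Rosenblum's proof of Fuglede's theorem \cite{Ros}. The element $U_\lambda=\exp(\lambda c^*-\overline\lambda c)$ is unitary, and $D(\exp(\overline\lambda c))=0$. The entire function
$$G(\lambda)=D(\exp(\lambda c^*))\exp(-\lambda c^*)=D(U_\lambda)U_\lambda^{-1}$$
is therefore bounded, and so $D(c^*)=G'(0)=0$.\smallskip

Given real $h,k\in C(\Omega)$, put $c=h+ik$ and choose a derivation $D_0$ with $D_0(c)=\kappa(c)$. Let $x\in C^*(1,c)$. A derivation which agrees with $\kappa$ at $c$ and $x$ agrees with $D_0$ on $C^*(1,c)$, so $\kappa(x)=D_0(x)$. Thus $\kappa$ is a derivation on $C^*(1,c)=C^*(1,h,k)$. In particular, $\kappa$ is real linear and satisfies the Leibniz rule on real functions, and $\kappa(h+ik)=\kappa(h)+i\kappa(k)$. Hence $\kappa$ is a derivation.
\end{proof}

Let $\mu$ be a finite positive Radon measure on $\Omega$. We say that $a\in B$ is \emph{$\mu$-discrete} if $\widehat a$ takes only countably many values outside some $\mu$-null set.

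\begin{lemma}\label{l staircase} Every $a\in B$ is a norm limit of $\mu$-discrete elements of $C^*(1,a)$.
\end{lemma}

\begin{proof} We may assume that $a=a^*$. Extend Cantor's staircase function to $\mathbb R$ by $\gamma(t+1)=\gamma(t)+1$. Then $\gamma$ is continuous, $|\gamma(t)-t|\leq1$, and $\gamma$ takes rational values outside a closed Lebesgue null set $C$. Given $\varepsilon>0$, let $\nu$ be the image of $\mu$ under $\widehat a/\varepsilon$. By Fubini's theorem there is $r\in\mathbb R$ with $\nu(C+r)=0$. The element $\varepsilon\big(r1+\gamma(a/\varepsilon-r1)\big)$ is $\mu$-discrete and lies within $\varepsilon$ of $a$.
\end{proof}

\begin{proposition}\label{p continuous} An admissible mapping $\Delta:B\to\Bil(B)$ which is norm-to-weak continuous is a derivation.
\end{proposition}

\begin{proof} Say that $\mu$ \emph{controls} $\omega\in\Bil(B)$ if $p_E\omega=0=\omega p_E$ whenever $\mu(E)=0$. Every $\omega$ is controlled by some $\mu$. Indeed, operators from $B$ to $B^*$ are weakly compact, so the functionals $\omega(z^\perp\,\cdot\,,n)$ and $\omega(n,z^\perp\,\cdot\,)$, with $n$ in the unit ball of $B$, form a relatively weakly compact subset of $C(\Omega)^*$. The members of such a set are absolutely continuous with respect to a single finite positive Radon measure \cite{BDS}.\smallskip

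Fix $a,b\in B$, and let $(c_n)$ be dense in $B_0=C^*(1,a,b)$. A weighted sum of measures gives one $\mu$ which controls every $\Delta(c_n)$. The forms controlled by $\mu$ constitute a norm closed, hence weakly closed, subspace. So $\mu$ controls $\Delta(c)$ for every $c\in B_0$.\smallskip

Let $a',b'\in B_0$ be $\mu$-discrete, and let $d$ be a defect of $\Delta$ at $(a',b')$. There is a countable Borel partition $E_0,E_1,\dots$ of $\Omega$ such that $\mu(E_0)=0$ and $a',b'\in B_{p_{E_j}}$ for $j\geq1$. Since $p_{E_0}$ is central, $p_{E_0}d=0=dp_{E_0}$. By Proposition \ref{p corners}, $pdq=0$ for all $p,q\in\{z,p_{E_1},p_{E_2},\dots\}$. Summing in each variable gives $d=0$.\smallskip

By Lemma \ref{l staircase}, $(a,b)$ is the limit of a sequence of such pairs $(a',b')$. Weakly convergent sequences are bounded, so the corresponding defects converge weakly to the defects at $(a,b)$. These therefore vanish.
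\end{proof}

The next proof is a gliding hump argument in the spirit of \cite{John}. It uses a theorem of Cuntz \cite{Cuntz}: a linear map from a C$^*$-algebra into a Banach space is continuous if it is continuous on each C$^*$-subalgebra generated by one self-adjoint element.

\begin{proposition}\label{p additive} An additive admissible mapping $\Delta:B\to\Bil(B)$ is continuous, and hence a derivation.
\end{proposition}

\begin{proof} By \eqref{eq H}, $\Delta$ is linear. Fix $h=h^*\in B$ with spectrum $L$, identify $C^*(1,h)$ with $C(L)$, and let $q_E\in M$ be the spectral projection of $h$ for a Borel set $E\subseteq L$. Suppose that $y_n\to0$ in $C(L)$ and $\Delta(y_n)\to\omega$. By the closed graph theorem and Cuntz's theorem, it suffices to prove that $\omega=0$.\smallskip

We first show that the following situation is impossible:
\begin{itemize}
\item[$(*)$] there are $s\in L$ and Borel sets $U_n,V_n$ $(n\in\mathbb N)$ such that $q_{U_n}\omega q_{V_n}\neq0$ and the closures $W_n$ of $(U_n\cup V_n)\setminus\{s\}$ lie in pairwise disjoint open sets $O_n$.
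\end{itemize}
Indeed, since $\Delta(1)=0$, the map $x\mapsto q_{U_n}\Delta(x)q_{V_n}$ would be unbounded on $\{x\in C(L):x(s)=0\}$. Pick $x_n$ in this space with $\|x_n\|\leq2^{-n}$ and $\|q_{U_n}\Delta(x_n)q_{V_n}\|\geq n$. Pick continuous $k_n:L\to[0,1]$ equal to $1$ on $W_n$ and to $0$ off $O_n$. Then $x=\sum k_nx_n$ agrees with $x_n$ on $U_n\cup V_n$, and \eqref{eq Z} gives $\|\Delta(x)\|\geq n$ for all $n$, which is absurd.\smallskip

For $\eta\in\Bil(B)$, let $\supp\eta$ be the set of those $(s,t)\in L\times L$ such that $q_U\eta q_V\neq0$ for all open $U\ni s$ and $V\ni t$. If an open rectangle $U\times V$ misses $\supp\eta$, then $q_U\eta q_V=0$. For compact $U'\subseteq U$ and $V'\subseteq V$ one gets $q_{U'}\eta q_{V'}=0$ by partitioning $U'$ and $V'$ into finitely many Borel sets of small diameter. One then lets $U'$, and afterwards $V'$, increase to $U$ and $V$.\smallskip

There is a finite $F\subseteq L$ with $\supp\omega\subseteq(F\times L)\cup(L\times F)$. Otherwise we could choose $(s_n,t_n)\in\supp\omega$ with the sets $\{s_n,t_n\}$ pairwise disjoint. Along a subsequence, $(s_n)$ and $(t_n)$ converge to points outside all these sets. The sets then have pairwise disjoint open neighbourhoods, and small neighbourhoods $U_n\ni s_n$, $V_n\ni t_n$ give $(*)$. Hence $F$ exists, and $q_{L\setminus F}\,\omega\,q_{L\setminus F}=0$.\smallskip

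Let $s\in F$. The set $\supp(q_{\{s\}}\omega)$ has the form $\{s\}\times F'$. If $F'$ were infinite, we would obtain $(*)$ with $U_n=\{s\}$ and $V_n$ small neighbourhoods of suitable points of $F'$. So $F'$ is finite, and $q_{\{s\}}\omega=\sum_{t\in F'}q_{\{s\}}\omega q_{\{t\}}$. By \eqref{eq Z}, the linear map $x\mapsto q_{\{s\}}\Delta(x)q_{\{t\}}$ depends only on $(x(s),x(t))$, so it is continuous. Thus each summand is zero, and $q_{\{s\}}\omega=0$. By symmetry $\omega q_{\{s\}}=0$. We conclude that $\omega=0$. The last assertion follows from Proposition \ref{p continuous}.
\end{proof}

\section{2-local and weak-2-local derivations into Banach bimodules}

From now on $A$ is an arbitrary C$^*$-algebra and $B=A\oplus\mathbb C1$, a unit being adjoined even if $A$ has one. The space $\Omega$ consists of the character space of $A$ and one further point, so one of these spaces is scattered if and only if the other is. Banach $A$-bimodules are unital Banach $B$-bimodules, and $^*$-homomorphisms into von Neumann algebras extend unitally to $B$. We extend $\Delta:A\to X$ by $\Delta(a+\lambda1)=\Delta(a)$. This preserves derivations, each of the three 2-local properties, continuity and additivity.

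\begin{theorem}\label{t main} Let $\Delta$ be a mapping from a C$^*$-algebra $A$ into a Banach $A$-bimodule $X$. The following are equivalent:
\begin{enumerate}[$(a)$]
\item $\Delta$ is a derivation;
\item $\Delta$ is a 2-local derivation;
\item $\Delta$ is a norm-to-weak continuous weak-2-local derivation;
\item $\Delta$ is an additive weak-2-local derivation.
\end{enumerate}
\end{theorem}

\begin{proof} Since derivations are continuous, $(a)$ implies the other statements. Assume $(b)$, $(c)$ or $(d)$, and let $\phi\in X^*$. By Lemma \ref{l transfer}, $\theta_\phi\Delta$ is admissible. It is, respectively, 2-local, norm-to-weak continuous or additive. By Proposition \ref{p 2-local}, \ref{p continuous} or \ref{p additive}, it is a derivation. So every defect $d$ of $\Delta$ satisfies $\phi(d)=\theta_\phi(d)(1,1)=0$. As $\phi$ is arbitrary and $\Delta$ is homogeneous, $(a)$ follows.
\end{proof}

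The extra hypotheses in $(c)$ and $(d)$ cannot be dropped. The simplest instance of the next construction is $A=C[0,1]$ with Lebesgue measure.

\begin{proposition}\label{p example} Let $\mu$ be a Radon probability measure on $\Omega$ which vanishes on points, and let $B$ act on $H_0=L^2(\mu)$ by $\pi(a)\xi=\widehat a\,\xi$. Then there is a weak-2-local derivation $\Delta:A\to K(H_0)$ which is not a derivation. It can be chosen so that $\Delta(a^*)=\Delta(a)^*$, $\|\Delta(a)\|\leq2\|a\|$, and $\Delta(a)$ has rank at most two, for all $a$.
\end{proposition}

\begin{proof} For $a\in B$ let $P_a$ be the projection onto the closed span of the eigenvectors of $\pi(a)$. It is multiplication by the characteristic function of the union of the (countably many) level sets of $\widehat a$ having positive measure. Let $k$ be the projection onto the constant functions, and define
$$\Delta(a)=i\,[\pi(a),P_akP_a].$$
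We have $P_{a^*}=P_a=P_{\alpha a+\beta1}$ for $\alpha\neq0$. So $\Delta$ satisfies \eqref{eq H} and has the three properties listed last.\smallskip

To see that $\Delta$ is weak-2-local, fix $a,b\in A$ and $\phi=\tr(T\,\cdot\,)$, with $T$ of trace class. Consider the subspace
$$V=\big\{\big(\phi([\pi(a),y]),\phi([\pi(b),y])\big):y\in K(H_0)\big\}\subseteq\mathbb C^2.$$
It suffices to prove that $(\phi\Delta(a),\phi\Delta(b))\in V$. A pair $(\alpha,\beta)$ annihilates $V$ exactly when $T$ commutes with $\pi(\alpha a+\beta b)$, and we must check that then $\alpha\phi\Delta(a)+\beta\phi\Delta(b)=0$. Replacing $a$ by $\alpha a$ and $b$ by $-\beta b$, we are reduced to showing that $\phi\Delta(a)=\phi\Delta(b)$ when $T$ commutes with $\pi(c)$, where $c=a-b$.\smallskip

By Fuglede's theorem, the normal operator $\pi(c)$ commutes with the compact operator $T^*T+TT^*$. The eigenspaces of the latter for nonzero eigenvalues are finite dimensional and reduce $\pi(c)$, so they are spanned by eigenvectors of $\pi(c)$. Hence $T=P_cTP_c$. On each level set of $\widehat c$, the functions $\widehat a$ and $\widehat b$ differ by a constant and so have the same level sets. Thus $P_cP_a=P_cP_b$. Calling this projection $Q$, we get
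$$\phi\Delta(a)-\phi\Delta(b)=i\tr\big(T[\pi(a),QkQ]\big)-i\tr\big(T[\pi(b),QkQ]\big)=i\tr\big([T,\pi(c)]\,QkQ\big)=0.$$

Next we find $h\in B$ with $P_h=0$. By regularity and compactness, for each $n$ there are finitely many continuous functions $\Omega\to[0,1]$ whose cozero sets cover $\Omega$ and each have measure less than $1/n$. List all these functions as $h_1,h_2,\dots$. The image $\nu$ of $\mu$ under $(h_j):\Omega\to[0,1]^{\mathbb N}$ vanishes on points, so the diagonal is $\nu\otimes\nu$-null. Let $r_1,r_2,\dots$ be independent and uniformly distributed in $[0,1]$. For distinct $x,y\in[0,1]^{\mathbb N}$ we have $\sum2^{-j}r_j(x_j-y_j)\neq0$ almost surely. By Fubini's theorem there is a choice of $(r_j)$ for which every level set of $\sum2^{-j}r_jh_j$ is $\mu$-null. Take for $h$ a lift of this function to $B$.\smallskip

If $a$ is $\mu$-discrete, then $P_a=1$ and $\Delta(a)=i[\pi(a),k]$. Such elements are dense in $B$ by Lemma \ref{l staircase}. However, $\Delta(h)=0$, whereas $[\pi(h),k]\neq0$ because $\pi(h)$ has no eigenvectors. So $\Delta$ is discontinuous, and cannot be a derivation.
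\end{proof}

We can now complete the solution of Problem \ref{problem}. We use the fact that a compact Hausdorff space is scattered if and only if every Radon measure on it is concentrated on a countable set \cite{Rud,PS}.

\begin{theorem}\label{t scattered} For a C$^*$-algebra $A$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item every weak-2-local derivation from $A$ into any Banach $A$-bimodule is a derivation;
\item the character space of $A$ is scattered {\rm(}possibly empty{\rm)}.
\end{enumerate}
\end{theorem}

\begin{proof} If $\Omega$ is not scattered, it carries a Radon probability measure vanishing on points, and Proposition \ref{p example} shows that $(a)$ fails. If $\Omega$ is scattered, then $z_1=1$. Let $\Delta:A\to X$ be a weak-2-local derivation. By Lemma \ref{l transfer} and Theorem \ref{t z1}, $\theta_\phi\Delta$ is a derivation for every $\phi\in X^*$. As in Theorem \ref{t main}, so is $\Delta$.
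\end{proof}

For the modules $B(H)$ and $K(H)$ the answer can be given for each representation separately.

\begin{theorem}\label{t BH} Let a C$^*$-algebra $A$ act on $B(H)$ and $K(H)$ through a $^*$-representation $\pi:A\to B(H)$. The following are equivalent:
\begin{enumerate}[$(a)$]
\item $\pi(A)''$ has no nonzero diffuse abelian direct summand;
\item every weak$^*$-2-local derivation from $A$ into $B(H)$ is a derivation;
\item every weak-2-local derivation from $A$ into $B(H)$ is a derivation;
\item every weak-2-local derivation from $A$ into $K(H)$ is a derivation.
\end{enumerate}
\end{theorem}

\begin{proof} $(a)\Rightarrow(b)$ The direct summand $\widetilde\pi((1-z_1)M)$ of $\pi(A)''=\widetilde\pi(M)$ is isomorphic to a direct summand of $(1-z_1)M$. It is therefore diffuse and abelian, and so $\widetilde\pi(z_1)=1$. Let $d$ be a defect of a weak$^*$-2-local derivation, and let $\phi$ be normal. By \eqref{eq normal}, Lemma \ref{l transfer} and Theorem \ref{t z1}, $\phi(d)=\theta_\phi(d)(z_1,z_1)=0$.\smallskip

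The implications $(b)\Rightarrow(c)\Rightarrow(d)$ are immediate from the definitions.\smallskip

$(d)\Rightarrow(a)$ Suppose $r$ is a nonzero central projection of $\pi(A)''$ with $r\pi(A)''$ diffuse and abelian. Take a unit vector $\xi\in rH$ and put $H_0=\overline{\pi(B)\xi}$. The restriction of $\pi$ to $H_0$ is cyclic and has commutative range. It is thus equivalent to the multiplication representation on $L^2(\mu)$, for a Radon probability measure $\mu$ on $\Omega$. The algebra $L^\infty(\mu)\cong\pi(A)''|_{H_0}$ is isomorphic to a direct summand of $r\pi(A)''$, so $\mu$ vanishes on points. Since $K(H_0)$ is a closed sub-bimodule of $K(H)$, Proposition \ref{p example} shows that $(d)$ fails.
\end{proof}

Our last result shows that no restriction on $A$ is needed when the mapping takes its values in the von Neumann algebra generated by $A$.

\begin{theorem}\label{t vN} Let $A$ be a weak$^*$-dense C$^*$-subalgebra of a von Neumann algebra $N$. Then every weak$^*$-2-local derivation $\Delta:A\to N$ is a derivation. In particular, every weak$^*$-2-local derivation on a von Neumann algebra is a derivation.
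\end{theorem}

\begin{proof} Let $\pi:B\to N$ extend the inclusion, so that $\widetilde\pi(M)=N$. The projection $r=\widetilde\pi(z)$ is central, and $(1-r)N$ is abelian. Let $D:B\to N$ be a derivation and let $\chi$ be a character of $N$. The functional $\chi D$ vanishes at $1$ and on products of two elements of $\ker\chi\pi$. These span $B$, so $\chi D=0$. It follows that $(1-r)D=0$.\smallskip

Testing with the normal functionals $\phi((1-r)\,\cdot\,)$, we see that $\Delta$ takes its values in $rN$. So every defect $d$ of $\Delta$ satisfies $d=rdr$. By \eqref{eq normal}, Lemma \ref{l transfer} and Proposition \ref{p corners}$(a)$, $\phi(d)=\theta_\phi(d)(z,z)=0$ for every normal $\phi$. Hence $d=0$.
\end{proof}

A weak-2-local derivation from $A$ into itself is a weak$^*$-2-local derivation into $A^{**}$. The choice $N=A^{**}$ therefore recovers the theorem of Tian and Xu.

\begin{thebibliography}{99}

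\bibitem{Ake} C.A. Akemann, The dual space of an operator algebra, \emph{Trans. Amer. Math. Soc.} \textbf{126} (1967), 286--302.

\bibitem{AK} Sh. Ayupov, K. Kudaybergenov, 2-local derivations on von Neumann algebras, \emph{Positivity} \textbf{19} (2015), 445--455.

\bibitem{AKA} Sh. Ayupov, K. Kudaybergenov, A. Alauadinov, 2-local derivations on matrix algebras and algebras of measurable operators, \emph{Adv. Oper. Theory} \textbf{2} (2017), 494--505.

\bibitem{BDS} R.G. Bartle, N. Dunford, J. Schwartz, Weak compactness and vector measures, \emph{Canad. J. Math.} \textbf{7} (1955), 289--305.

\bibitem{Bre} M. Bre\v{s}ar, Characterizing homomorphisms, derivations and multipliers in rings with idempotents, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{137} (2007), 9--21.

\bibitem{CP} J.C. Cabello, A.M. Peralta, On a generalized \v{S}emrl's theorem for weak-2-local derivations on $B(H)$, arXiv:1511.07987.

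\bibitem{Cuntz} J. Cuntz, On the continuity of semi-norms on operator algebras, \emph{Math. Ann.} \textbf{220} (1976), 171--183.

\bibitem{HLAH} J. He, J. Li, G. An, W. Huang, Characterizations of 2-local derivations and local Lie derivations on some algebras, \emph{Sib. Math. J.} \textbf{59} (2018), 721--730.

\bibitem{HLL} W. Huang, J. Li, S. Li, The 2-local derivations of C$^*$-algebras and group algebras, arXiv:2612.15620.

\bibitem{John} B.E. Johnson, Local derivations on C$^*$-algebras are derivations, \emph{Trans. Amer. Math. Soc.} \textbf{353} (2001), 313--325.

\bibitem{JKR} B.E. Johnson, R.V. Kadison, J.R. Ringrose, Cohomology of operator algebras III. Reduction to normal cohomology, \emph{Bull. Soc. Math. France} \textbf{100} (1972), 73--96.

\bibitem{Kad} R.V. Kadison, Local derivations, \emph{J. Algebra} \textbf{130} (1990), 494--509.

\bibitem{NP} M. Niazi, A.M. Peralta, Quasi-linear functionals determined by weak-2-local $^*$-derivations on $B(H)$, arXiv:1505.00770.

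\bibitem{Ped} G.K. Pedersen, \emph{C$^*$-algebras and their automorphism groups}, Academic Press, London, 1979.

\bibitem{PS} A. Pe\l czy\'nski, Z. Semadeni, Spaces of continuous functions III, \emph{Studia Math.} \textbf{18} (1959), 211--222.

\bibitem{Ring} J.R. Ringrose, Automatic continuity of derivations of operator algebras, \emph{J. London Math. Soc.} (2) \textbf{5} (1972), 432--438.

\bibitem{Ros} M. Rosenblum, On a theorem of Fuglede and Putnam, \emph{J. London Math. Soc.} \textbf{33} (1958), 376--377.

\bibitem{Rud} W. Rudin, Continuous functions on compact spaces without perfect subsets, \emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 39--42.

\bibitem{Semrl} P. \v{S}emrl, Local automorphisms and derivations on $B(H)$, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 2677--2680.

\bibitem{TX} Y. Tian, J. Xu, Local and 2-local rigidity on C$^*$-algebras, arXiv:2612.09527.

\end{thebibliography}

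\end{document}
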